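# The decidability frontier of buffered control for opacity in timed automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** Under buffered observations, an attacker of a timed automaton learns the order of the observable actions and the unit time interval of each. André, Dépernet and Lefaucheux recently showed that one cannot decide whether a sequential control strategy hides a secret from this attacker. We determine the decidability and the exact complexity of this problem for every number $v$ of controllable actions that the attacker can identify and every number $h$ of other controllable actions. We first prove undecidability with one clock and two controllable actions, the least possible number of actions. For non-blocking strategies, we then prove undecidability with three controllable actions that are all observable and distinguishable. This refutes the 3EXPTIME upper bound stated for that setting. Altogether, the problem is decidable exactly when $h\le1$, and its non-blocking variant exactly when $v+2h\le2$. Finally, we show that when all controllable actions are distinguishable, undecidability is due to simultaneous actions. If these are excluded from either the automaton or the strategy, the non-blocking problem is EXPSPACE-complete, and so no harder than checking opacity without control.

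## 1 Introduction

A system is opaque when its observable behaviour never betrays a secret. For timed automata (TAs) [2], opacity is undecidable if the attacker reads exact timestamps [6]. It is decidable if the attacker only knows the order of the actions and the unit interval in which each occurs [8]. Such observations are called *buffered*.

A system that is not opaque can sometimes be made so by disabling actions. André, Dépernet and Lefaucheux [3] introduced this control problem for buffered observations. Before each time unit, their controller announces a sequence of sets of enabled actions. They ask whether some strategy ensures opacity (∃SO), and whether some strategy does so while leaving at least one run (∃NBSO, the *non-blocking* variant).

They prove both problems undecidable, using one controllable action per pair of a Post correspondence instance, plus one more. They obtain 2EXPTIME-completeness when the announced sequences have bounded length. They also consider the *OSS setting*, where the attacker can identify every controllable action. There, ∃SO is EXPSPACE-complete, and ∃NBSO is stated to be 2EXPTIME-hard and in 3EXPTIME.

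**Contributions.** Call a controllable action *visible* if the attacker can identify it, and *hidden* otherwise. For TAs with at most $v$ visible and $h$ hidden actions, we obtain the following classification, for both weak and full opacity.

- ∃SO is 2EXPTIME-complete if $h=1$ and undecidable if $h\ge2$. The case $h=0$ is settled in [3].
- ∃NBSO is EXPSPACE-complete if $h=0$ and $v\le2$, 2EXPTIME-complete if $(v,h)=(0,1)$, and undecidable in every other case.

All our undecidability results hold with one clock.

The undecidable case $(v,h)=(3,0)$ lies in the OSS setting, so it contradicts the 3EXPTIME bound of [3, Section 6]. The proof of that bound assumes that the regions reachable after an allowed observation do not depend on the strategy. This fails because the attacker cannot see whether two actions are simultaneous (Example 2).

We then show that simultaneity is the only obstacle. On TAs that never fire two different controllable actions at one non-integer instant, the non-blocking OSS problem is decidable, and we lower the bound from 3EXPTIME to EXPSPACE, which is tight. The same complexity holds for all TAs of the OSS setting if the controller enables one action at a time, or announces sequences of bounded length.

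**Related work.** The closest work is [3]. We reuse its model, its beliefs, its way of forbidding a control decision through a deliberate leak, and its observation that visible actions need only be enabled along one trace. Decidable subclasses for uncontrolled opacity are studied in [4]. Sequential strategies originate in [5], where the attacker sees only the duration of a run. That control problem has since been shown EXPSPACE-complete [9].

Our reduction passes through weighted automata, whose comparison was proved undecidable by Krob [10]. Detecting a faulty simulation of a counter machine by a path of small weight is an idea of Almagor, Boker and Kupferman [1], which we adapt in Lemma 5. Our complexity lower bounds use the error-guessing technique of Meyer and Stockmeyer [11].

**Outline.** Section 2 recalls the model, and Section 3 describes which runs a strategy allows. Section 4 proves undecidability. Sections 5 and 6 treat the decidable cases, with one hidden action and with none. The matching lower bounds are in Appendix A.

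## 2 Preliminaries

We use the model of [3], with lighter notation.

### 2.1 Timed automata

A TA $\mathcal A$ has a finite set of locations, among which are an initial location $\ell_0$, some *private* locations and some *final* locations. It also has finitely many clocks, an observation alphabet $\Sigma_o$ and a set $\Sigma_c$ of *controllable actions*.

Each location has an invariant. Each edge has a guard, a set of clocks to reset and a label $a/\kappa$, where $a\in\Sigma_o\cup\{\varepsilon\}$ and $\kappa\in\Sigma_c\cup\{u\}$. The edge is *silent* if $a=\varepsilon$ and *uncontrollable* if $\kappa=u$. Guards and invariants are conjunctions of comparisons of clocks with integers, written in binary.

A *run* starts in $\ell_0$ with all clocks at $0$. It alternates delays in $\mathbb R_{\ge0}$ and edges in the usual way [2], and ends on its first visit to a final location. It is *private* if it visits a private location, and *public* otherwise.

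### 2.2 Buffered observations

The *time regions* are $J_{2n}=\{n\}$ and $J_{2n+1}=(n;n+1)$, for $n\in\mathbb N$. The *trace* of a run ending in $J_m$ is the tuple $(o_0,\dots,o_m)$, where $o_j\in\Sigma_o^*$ lists the observations of the edges fired during $J_j$. In [3, Appendix B], this tuple is written as one word with separators.

### 2.3 Control

A *schedule* is a non-empty finite sequence $S=\Sigma_1\cdots\Sigma_K$ of subsets of $\Sigma_c$, called its *phases*. We write $S_\emptyset$ for the schedule whose only phase is empty.

A *(sequential) strategy* $\sigma$ maps each *history* $(o_0,\dots,o_{j-1})$, with $j\ge0$, to a schedule for $J_j$. This schedule must have a single phase when $j$ is even.

A schedule for $(n;n+1)$ is implemented by choosing times $n=t_0<t_1<\dots<t_K=n+1$. At a time $t$ of the interval with $t_{k-1}<t\le t_k$, the enabled actions are those of $\Sigma_k$. At an integer time, they are those of the single phase. A run is *$\sigma$-compatible* if the schedules announced along its trace have implementations that enable all its controllable edges.

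Two features of this definition, both taken from [3, Section 2.3], matter here. The implementation may depend on the run, and only one phase is active at any instant.

An action $\kappa\in\Sigma_c$ is *visible* if some letter $a_\kappa\in\Sigma_o$ is observed on exactly the edges controlled by $\kappa$. We then identify $\kappa$ with $a_\kappa$. Any other controllable action is *hidden*. A TA has *type $(v,h)$* if it has at most $v$ visible and at most $h$ hidden actions. The OSS setting is the case $h=0$.

### 2.4 Opacity of a controlled TA

A strategy $\sigma$ ensures *weak opacity* if every trace of a private $\sigma$-compatible run is also the trace of a public $\sigma$-compatible run. It ensures *full opacity* if the converse holds too. It is *non-blocking* if some run is $\sigma$-compatible.

> **Weak / full ∃SO (resp. ∃NBSO) problem**
>
> INPUT: A TA $\mathcal A$.
>
> PROBLEM: Is weak / full opacity of $\mathcal A$ ensured by some strategy (resp. some non-blocking strategy)?

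## 3 Compatibility and simultaneous actions

We first remove the switching times from the definition of compatibility. Fix a run and a time region. Let $\tau_1<\dots<\tau_r$ be the instants of that time region at which the run fires a controllable edge, and let $D_i$ be the set of controllable actions fired at $\tau_i$. The sequence $D_1\cdots D_r$ is the *demand* of the run in that time region.

For two sequences of sets, write $D_1\cdots D_r\sqsubseteq\Sigma_1\cdots\Sigma_K$ if there is a non-decreasing map $\varphi$ with $D_i\subseteq\Sigma_{\varphi(i)}$ for all $i$. This relation is a preorder, compatible with concatenation. We write $\equiv$ for the associated equivalence.

**Lemma 1.** *A run with trace $(o_0,\dots,o_m)$ is $\sigma$-compatible iff, for each $j\le m$, its demand $D$ in $J_j$ satisfies $D\sqsubseteq\sigma(o_0,\dots,o_{j-1})$.*

*Proof.* Integer times are immediate, so consider $(n;n+1)$. Given an implementation, let $\varphi(i)$ be the index of the phase active at $\tau_i$.

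Conversely, given $\varphi$, we must place each $t_k$ with $0<k<K$ after the $\tau_i$ with $\varphi(i)\le k$ and before the other $\tau_i$. This designates a non-empty open gap between consecutive elements of $n,\tau_1,\dots,\tau_r,n+1$. The gap never moves left as $k$ grows, so the $t_k$ can be chosen increasing. ∎

**Example 2.** Let $a$ and $b$ be visible. Consider a TA with two branches, each firing $a$ and then $b$ within $(0;1)$. The private branch requires a zero delay between them, so its demand is $\{a,b\}$. The public branch requires a positive delay, so its demand is $\{a\}\{b\}$.

The observation $ab$ is possible under both schedules $\{a\}\{b\}$ and $\{a,b\}$. Under the first, only the public branch produces it. Under the second, both do. Hence, even in the OSS setting, the regions reached after an allowed observation depend on the strategy.

The opposite is assumed in the second lemma of [3, Appendix F], which supplies the bound on schedule lengths behind the 3EXPTIME algorithm. The result of [3] on ∃SO in the OSS setting does not use that lemma.

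Our algorithms handle weak and full opacity together. For lower bounds, weak opacity suffices, by the following form of a reduction from [3, 4].

**Lemma 3.** *For TAs with at least one clock, weak ∃SO and ∃NBSO reduce in polynomial time to their full variants, preserving the type and the number of clocks.*

*Proof.* Add a new initial location, from which $\ell_0$ is reached at time $0$ by silent uncontrollable edges, either directly or through a new private location. Under any strategy, the public traces are unchanged, and the private traces become all the traces of compatible runs of $\mathcal A$. These two sets are equal iff the strategy ensures weak opacity of $\mathcal A$. Being non-blocking is unaffected. ∎

## 4 Undecidability with two or three controllable actions

In our reduction, the controller essentially chooses one integer $T$, the number of times it repeats a fixed pattern during $(0;1)$. This integer acts as a budget, and runs with the same observation may consume different amounts of it. We arrange that every budget causes a leak unless a given machine halts.

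**Theorem 4.** *The following problems are undecidable for one-clock TAs, for both weak and full opacity:*

1. *∃SO and ∃NBSO for type $(0,2)$;*
2. *∃NBSO for type $(1,1)$;*
3. *∃NBSO for type $(3,0)$.*

### 4.1 From counter machines to weights

A *weighted automaton* $\mathcal W$ is here a nondeterministic finite automaton whose transitions carry weights in $\{0,1,2\}$. For an accepted word $w$, we write $\mathcal W(w)$ for the least total weight of an accepting path. We call $w$ *tight* if $\mathcal W(w)=|w|$.

We reduce from the halting problem for deterministic two-counter machines started with both counters at zero, which is undecidable [12]. Each step changes at most one counter, by one. The change and the next state depend only on the current state and on which counters are zero.

**Lemma 5.** *From such a machine $\mathcal M$, one can compute a weighted automaton $\mathcal W$ that accepts exactly the non-empty words over its alphabet, satisfies $\mathcal W(w)\le|w|$, and has the following properties.*

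- *If $\mathcal M$ halts, there are finitely many tight words.*
- *Otherwise, there is a tight word of every positive length.*

*Proof.* Encode the configuration $(q,i,j)$ by the *block* $q\alpha^i\beta^j$. Let $q_0$ be the initial state. Call a word *good* if it is a concatenation of blocks $\gamma_0\cdots\gamma_m$ such that:

- $\gamma_0=q_0$;
- $\gamma_{k+1}$ is the successor of $\gamma_k$ for all $k\le m-2$;
- $|\gamma_m|\le|\gamma_{m-1}|+1$ if $m\ge1$.

If $\mathcal M$ halts, there are finitely many good words. Otherwise, every non-empty prefix of the encoding of its infinite computation is good. It thus suffices to make the tight words coincide with the good ones.

The automaton $\mathcal W$ is a union of four automata. Each marks two disjoint sets $P,P'$ of positions, and gives weight $2$ to those in $P$, weight $0$ to those in $P'$ and weight $1$ to the rest. The total weight is $|w|+|P|-|P'|$.

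1. The first accepts every non-empty word and marks nothing.
2. The second accepts the non-empty words that are not concatenations of blocks with $\gamma_0=q_0$. It also accepts those in which, for some $k\le m-2$, the block $\gamma_k$ is halting or $\gamma_{k+1}$ has the wrong state. This language is regular. Here $P=\emptyset$, and $P'$ consists of the first position.
3. The third guesses some $k\le m-2$, a counter, and the change $d\in\{-1,0,1\}$ that $\gamma_k$ prescribes for this counter. It verifies these guesses while reading. Let $i$ and $i'$ be the values of the counter in $\gamma_k$ and $\gamma_{k+1}$. Let $U$ consist of its $i$ letters in $\gamma_k$, plus the state letter of $\gamma_k$ if $d=1$. Let $U'$ consist of its $i'$ letters in $\gamma_{k+1}$, plus the state letter of $\gamma_{k+1}$ if $d=-1$. The automaton takes $(P,P')$ to be $(U,U')$ or $(U',U)$. As $|U|-|U'|=i+d-i'$, one of these choices has weight below $|w|$ iff $i'\ne i+d$.
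4. The fourth guesses the last two blocks. It takes for $P$ all positions of $\gamma_{m-1}$, and for $P'$ all positions of $\gamma_m$ but the first. The weight is below $|w|$ iff $|\gamma_m|>|\gamma_{m-1}|+1$.

Hence $\mathcal W(w)\le|w|$, with strict inequality exactly when $w$ is not good. ∎

We also use the two-state automaton $\mathcal W_0$ that accepts the non-empty words, giving weight $0$ to the first letter and $1$ to the others. Thus $\mathcal W_0(w)=|w|-1$.

### 4.2 From weights to demands

Let $g_1,\dots,g_r$ be non-empty words over $\Sigma_c$, called *groups*. The *fragment* $g_1\cdot g_2\cdots g_r$ is a chain of edges firing these actions in order. The first edge of each group has guard $x>0$ and resets the clock $x$. The other edges have guard $x=0$. So the actions of a group are simultaneous, and different groups occur at different instants.

Within one time region, the demand of a fragment is therefore the sequence of the sets of letters of its groups. When writing $\sqsubseteq$ or $\equiv$, we identify the fragment with this demand.

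For types $(0,2)$ and $(1,1)$, take $\Sigma_c=\{a,b\}$. The edges controlled by $b$ are silent. Those controlled by $a$ are silent for type $(0,2)$, and $a$ is visible for type $(1,1)$. For type $(3,0)$, take three visible actions $a,b,c$. We define a schedule $\pi$ and four fragments.

| | Types $(0,2)$ and $(1,1)$ | Type $(3,0)$ |
|---|---|---|
| $\pi$ | $\{a\}\{b\}$ | $\{a,b\}\{b,c\}\{c,a\}$ |
| $F_0$ | $a\cdot a\cdot b$ | $ab\cdot a\cdot c\cdot bc\cdot ca$ |
| $F_1$ | $a\cdot b\cdot a\cdot b$ | $ab\cdot ac\cdot bc\cdot ca$ |
| $G_0$ | $a\cdot b\cdot a\cdot b$ | $ab\cdot b\cdot c\cdot ca\cdot a\cdot b\cdot bc\cdot ca$ |
| $G_1$ | $a\cdot b\cdot a\cdot b$ | $ab\cdot bc\cdot ca\cdot ab\cdot bc\cdot ca$ |

For bits $e_1,\dots,e_m$, the *cost* of $F_{e_1}\cdots F_{e_m}$ is $m+\sum_ie_i$.

**Lemma 6.** *For each of the three types:*

1. *$F_0$ and $F_1$ produce the same observation, and so do $G_0$ and $G_1$;*
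2. *$F_0\equiv\pi\sqsubseteq F_1\equiv G_0$, and $G_1\equiv\pi^2$;*
3. *$F_{e_1}\cdots F_{e_m}\sqsubseteq\pi^T$ iff its cost is at most $T$.*

*Proof.* For the first two types, all four fragments have the same observation, which is $\varepsilon$ or $aa$. Moreover $F_0\equiv\pi$ and $F_1=G_0=G_1\equiv\pi^2$. The claims follow.

For type $(3,0)$, both $F_0$ and $F_1$ produce $abacbcca$, and both $G_0$ and $G_1$ produce $abbccaabbcca$. Write $X=\{a,b\}$, $Y=\{b,c\}$ and $Z=\{c,a\}$. A set contained in one of its neighbours can be deleted up to $\equiv$. This gives
$$F_0\equiv XYZ=\pi,\qquad F_1\equiv G_0\equiv XZYZ,\qquad G_1\equiv XYZXYZ.$$

For the last claim, note that $\sqsubseteq$ can be tested greedily, by always choosing the least possible value of $\varphi$. The sets $X,Y,Z$ are pairwise incomparable. In $XYZXYZ\cdots$, starting at the beginning or from the end of a period, the greedy embedding of $XYZ$ uses exactly one period. That of $XZYZ$ uses exactly two, at positions $1,3,5,6$. ∎

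### 4.3 The reduction

*Proof of Theorem 4.* By Lemma 3, we only consider weak opacity. Given $\mathcal M$, we build a TA $\mathcal B$ with one clock $x$, no invariants and one final location.

The TA is a union of *branches*. Each is entered from $\ell_0$ by a silent uncontrollable edge with guard $x>0$. A private branch starts with a private location, and there are no other private locations. To *emit* a letter is to take an uncontrollable edge with that observation, without guard or reset. Emitted letters differ from $a,b,c$.

The branches are grouped into components. The branches of component $i$ reach the final location by an uncontrollable edge observed as $\sharp_i$, a letter used nowhere else. Unless stated otherwise, this edge has guard $x=0$.

**First component.** This component penalises unwanted schedules, following the idea of the first gadget of [3, Section 4]. It has one branch, which is private. Its first location $p$ has a self-loop, without guard or reset, for each label used in the other components, end markers excepted. There are two ways to leave $p$:

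- an edge with guard $x\ge1$, carrying any of the controllable labels among these;
- a fragment with a single group, which fires all actions of $\Sigma_c$.

Both are followed by an unguarded edge observed as $\sharp_1$. No public run produces $\sharp_1$, so any compatible run of this component violates weak opacity.

**Second component.** This component converts costs into repetitions of $\pi$. It has a private and a public branch. Both emit an arbitrary sequence of at least two bits. After each bit $0$, both execute $F_0$. After each bit $1$, the private branch executes $G_0$ and the public branch executes $G_1$.

Fix bits $e_1,\dots,e_m$, and let $t$ be the cost of $F_{e_1}\cdots F_{e_m}$. By Lemma 6, the two branches produce the same observation, which determines the bits. Their demands satisfy
$$\text{private demand}\equiv F_{e_1}\cdots F_{e_m},\qquad\text{public demand}\equiv\pi^t.\tag{1}$$

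**Third component.** This component also has a private and a public branch. Both emit a digit $j\in\{0,1,2\}$ and execute $F_0^j$. The private branch then follows an accepting path of $\mathcal W_0$, and the public branch an accepting path of $\mathcal W$. For each transition of weight $k$, the branch emits the letter read and executes $F_1^kF_0^{2-k}$.

Let $w$ be the word read. Two runs of this component produce the same sequence of observations iff they have the same pair $(j,w)$. For this pair,
$$\text{private cost}=j+3|w|-1,\qquad\text{least public cost}=j+2|w|+\mathcal W(w).\tag{2}$$

**Fourth component.** This component is present only for type $(0,2)$, where fragments are silent. Its private branch just takes the $\sharp_4$-edge, with guard $x<1$. Its public branch executes $F_0F_0$ before its $\sharp_4$-edge.

**Timing.** No edge of $\mathcal B$ fires at time $0$. Every path through components 2 to 4 can be executed within $(0;1)$. Moreover, by the guards of the end markers, a run of these components lies within $(0;1)$ as soon as all its controllable edges do. By Lemma 1, such a run is compatible iff its demand is $\sqsubseteq S$, where $S$ is the schedule announced for $(0;1)$ after the empty observation at time $0$.

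**If $\mathcal M$ halts, some non-blocking strategy ensures weak opacity.** Let $n_0$ bound the length of the tight words, and put $T=3n_0+2$. Announce $\pi^T$ for $(0;1)$ and $S_\emptyset$ everywhere else.

No phase equals $\Sigma_c$, and nothing is enabled from time $1$ on. So the first component has no compatible run, and all compatible runs lie within $(0;1)$.

In the second component, by (1) and Lemma 6, each branch is allowed on given bits iff $t\le T$. This component therefore does not leak. The bits $00$ show that the strategy is non-blocking. The fourth component does not leak either, since $T\ge2$.

Consider a compatible private run of the third component, with pair $(j,w)$. If $w$ is not tight, then by (2) some public run with this pair costs no more than the private one. If $w$ is tight, some public run with this pair costs $j+3|w|\le T$. In both cases, a compatible public run has the same trace.

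**If $\mathcal M$ does not halt, no such strategy exists.** Suppose that $\sigma$ ensures weak opacity. For types $(1,1)$ and $(3,0)$, suppose also that $\sigma$ is non-blocking. Let $S$ be its schedule for $(0;1)$. The first component has no compatible run, so no phase of $S$ equals $\Sigma_c$.

We claim that $\pi^2\sqsubseteq S$. For type $(0,2)$, the private branch of the fourth component is always allowed. Its public branch must then be allowed within $(0;1)$, which gives the claim.

For the other types, take a compatible run $\rho$. It belongs to the second or third component. Assume that $\rho$ fires a controllable edge at a time $\ge1$, and consider the first such edge. A run of the first component can copy the labels and timestamps of $\rho$ on the self-loops of $p$, and copy this last edge by leaving $p$. That run is compatible, which is impossible. So $\rho$ lies within $(0;1)$. It executes at least two fragments, and Lemma 6 gives $\pi^2\sqsubseteq S$.

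The phases of $\pi$ cover $\Sigma_c$, so no copy of $\pi$ embeds into a single phase of $S$. Hence there is a largest integer $T$ with $\pi^T\sqsubseteq S$, and $T\ge2$. Write $T=j+3n-1$ with $j\in\{0,1,2\}$ and $n\ge1$. By Lemma 5, there is a tight word $w$ of length $n$.

Execute the private branch of the third component within $(0;1)$, with pair $(j,w)$. Its cost is $T$, so its demand is $\sqsubseteq\pi^T\sqsubseteq S$, and the run is compatible. By weak opacity, some public run with the same trace is compatible. By (2), its demand $F_{e_1}\cdots F_{e_m}\sqsubseteq S$ has cost $t\ge j+3n=T+1$. Also $m\ge2$.

By (1), the private branch of the second component is then allowed on the bits $e_1,\dots,e_m$. By weak opacity, so is the public branch. Thus $\pi^t\sqsubseteq S$, contradicting the maximality of $T$. ∎

## 5 Ensuring opacity with one hidden action

Two actions let the controller choose an unbounded number of alternations. With one action this is impossible, and the problem becomes a finite game.

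**Theorem 7.** *For both weak and full opacity, the following problems are 2EXPTIME-complete:*

1. *∃SO for type $(v,1)$, whether $v\ge0$ is fixed or unrestricted;*
2. *∃NBSO for type $(0,1)$.*

We first define beliefs as in [3, Section 5], but record simultaneity explicitly. The construction applies to every TA and is used again in Section 6.

### 5.1 Beliefs

Extend $\mathcal A$ as follows.

- Delete the edges leaving final locations. Store in each location whether a private location has been visited, together with a bit $s$, initially $0$.
- Add a clock $z$. Each original edge keeps $s$ unchanged. It also requires $z=0$ if $s=0$, and $0<z<1$ if $s=1$.
- At each non-final location, add an uncontrollable *tick* edge that flips $s$. From $s=0$, it has guard $0<z<1$. From $s=1$, it has guard $z=1$ and resets $z$.
- Add a clock $y$. Split each controllable edge into two copies, with extra guards $y=0$ and $y>0$. Both copies reset $y$.

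Erasing ticks maps the runs of this TA onto the runs of $\mathcal A$. An original edge fired after $j$ ticks occurs in $J_j$.

The demand in $J_j$ can now be read from the edges alone. Along a tick-free sequence of edges, a new set starts at the first controllable edge and at each later controllable edge with guard $y>0$. We take this as the definition of the demand of such a sequence.

Consider the region graph of the extended TA, in which one step consists of a delay followed by an edge. By [2], it is computable in exponential time, and a sequence of edges is executable from the initial configuration iff it labels a path from the initial region $r_0$. We keep only the set $\mathsf R$ of regions that lie on a path from $r_0$ to a final region. If there is no such path, our problems are trivial.

For $B\subseteq\mathsf R$, a schedule $S$ and $o\in\Sigma_o^*$, let $\delta_S(B,o)$ be the set of regions reached from $B$ by tick-free paths with observation $o$ and demand $\sqsubseteq S$. The non-empty sets of this form are the *outcomes* of $S$ from $B$. We write $\mathrm{Out}(B,S)$ for the set of these outcomes, and $\mathrm{next}(C)$ for the set of tick-successors of $C$.

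A strategy $\sigma$ and a tuple $(o_0,\dots,o_m)$ determine the *beliefs*
$$B_0=\{r_0\},\qquad C_j=\delta_{\sigma(o_0,\dots,o_{j-1})}(B_j,o_j),\qquad B_{j+1}=\mathrm{next}(C_j).$$
We say that these sets *arise* under $\sigma$.

A set is *leaking* if it contains a private final region but no public one. For full opacity, it is also leaking in the symmetric situation.

**Lemma 8.** *A strategy ensures opacity iff no set $C_m$ arising under it is leaking. It is non-blocking iff some such set contains a final region.*

*Proof.* Cut the paths of the region graph at their ticks and apply Lemma 1. This shows that $(o_0,\dots,o_m)$ is the trace of a private (resp. public) compatible run iff $C_m$ contains a private (resp. public) final region. ∎

For $S=\Sigma_1\cdots\Sigma_K$, the map $\delta_S$ is computed by a finite automaton $\mathcal N_S$ with states $\mathsf R\times\{0,\dots,K\}$. The first coordinate follows the non-tick edges. The second holds the index $i$ of the phase used by the last controllable edge, with $i=0$ if there was none.

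An uncontrollable edge keeps $i$. An edge controlled by $\kappa$ moves to an index $i'\ge\max(i,1)$ with $\kappa\in\Sigma_{i'}$. If $i>0$ and the edge has guard $y=0$, we require $i'=i$. Then $\delta_S(B,o)$ is the projection on $\mathsf R$ of the set of states reached from $B\times\{0\}$ with observation $o$.

### 5.2 Proof of Theorem 7

The lower bounds are in Appendix A. We prove the upper bounds.

For ∃SO, we first eliminate the visible actions, extending an observation of [3, Section 6]. Remove them from every phase of a strategy $\sigma$. The remaining compatible runs are exactly the $\sigma$-compatible runs whose trace contains no visible action. The private and the public traces are thus intersected with the same set, so opacity is preserved. We may therefore delete all edges with a visible action.

In both problems, we can now assume $\Sigma_c=\{\kappa\}$. Every schedule is equivalent under $\equiv$ to $S_\emptyset$ or to the one-phase schedule $\{\kappa\}$. By Lemma 1, these two schedules suffice.

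Let $W$ be the largest family of subsets of $\mathsf R$ with the following property: each $B\in W$ has a schedule $S$ such that every $C\in\mathrm{Out}(B,S)$ is non-leaking and satisfies $\mathrm{next}(C)\in W$. Call such a schedule *safe* for $B$.

If $\sigma$ ensures opacity, then by Lemma 8 the sets $B_j$ arising under $\sigma$ form a family with this property. So $\sigma$ only announces safe schedules. Conversely, always announcing a safe schedule ensures opacity. Hence ∃SO holds iff $\{r_0\}\in W$.

Similarly, ∃NBSO holds iff there is a sequence $B_0=\{r_0\},S_0,C_0,\dots,B_m,S_m,C_m$ in which $S_j$ is safe for $B_j$, $C_j\in\mathrm{Out}(B_j,S_j)$, $B_{j+1}=\mathrm{next}(C_j)$, and $C_m$ contains a final region. Indeed, one can announce these schedules along one history producing the sequence, and arbitrary safe schedules elsewhere.

The subset construction on $\mathcal N_S$ gives all outcomes in time $2^{O(|\mathsf R|)}$, up to a factor polynomial in $|\mathcal A|$. The greatest fixed point $W$ and the reachability test take time polynomial in that bound. This is doubly exponential in $|\mathcal A|$. ∎

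## 6 Ensuring opacity with visible actions

In this section, all controllable actions are visible. By Theorem 4, ∃NBSO needs a further restriction to be decidable.

A TA is *spaced* if no run fires two different controllable actions at the same non-integer instant. This includes discrete-time TAs, and TAs that impose a positive delay between controllable edges. A schedule is *thin* if each of its phases has at most one action. Neither condition bounds the number of phases.

**Theorem 9.** *For TAs whose controllable actions are all visible, the existence of a non-blocking strategy ensuring weak (resp. full) opacity is EXPSPACE-complete under each of the following restrictions:*

- *(a) the TA is spaced;*
- *(b) the TA has at most two controllable actions;*
- *(c) the strategy may only announce thin schedules;*
- *(d) the strategy may only announce schedules of length at most $N$, with $N\ge1$ given in binary.*

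The key idea is to stop enabling actions as soon as *some* observation allows the system to finish on its own. Before that moment, no deviation can lead to a final location, so none can leak. Opacity then has to be tested for one schedule only, and that schedule can be taken short.

### 6.1 Witnesses

A region is *live* if it is final, or if it reaches a final region by a path of uncontrollable edges that starts with a tick. A set of regions is live if it contains a live region.

A set $C$ is *quiet* if no sequence $C=C^0,C^1,\dots,C^k$ with $k\ge0$ and $C^{i+1}\in\mathrm{Out}(\mathrm{next}(C^i),S_\emptyset)$ ends in a leaking set. A set that is not live is quiet.

A schedule is *legal* for $J_j$ if it obeys the restriction under consideration and has one phase when $j$ is even. A *witness* is a sequence
$$B_0=\{r_0\},\ S_0,\ C_0,\ \dots,\ B_{m-1},\ S_{m-1},\ C_{m-1},\ B_m,\ S_m$$
in which each $S_j$ is legal for $J_j$, and:

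- **(W1)** for $j<m$, we have $C_j\in\mathrm{Out}(B_j,S_j)$ and $B_{j+1}=\mathrm{next}(C_j)$, and no set of $\mathrm{Out}(B_j,S_j)$ is live;
- **(W2)** every set of $\mathrm{Out}(B_m,S_m)$ is quiet, and at least one is live.

**Lemma 10.** *Some non-blocking strategy with legal schedules ensures opacity iff there is a witness.*

*Proof.* Given a witness, choose words $o_j$ with $C_j=\delta_{S_j}(B_j,o_j)$. Announce $S_j$ on the history $(o_0,\dots,o_{j-1})$ for $j\le m$, and $S_\emptyset$ on all other histories. The live outcome in (W2) provides a compatible run.

Consider any tuple $(o'_0,\dots,o'_k)$, with beliefs $C'_0,\dots,C'_k$. Let $i\le\min(k,m)$ be maximal such that $o'_j=o_j$ for all $j<i$. Then $C'_i$ is empty or belongs to $\mathrm{Out}(B_i,S_i)$, so it is quiet. Only $S_\emptyset$ is announced for $J_{i+1},\dots,J_k$, so $C'_k$ is not leaking. By Lemma 8, the strategy ensures opacity.

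Conversely, let $\sigma$ be non-blocking and ensure opacity. By Lemma 8, some live set $C_m$ arises under $\sigma$. Choose one with $m$ minimal over all tuples of observations, and take the beliefs and schedules leading to it. Minimality gives (W1).

It remains to see that every $C\in\mathrm{Out}(B_m,S_m)$ is quiet. If a word $o$ contains no controllable action, then by visibility all paths with observation $o$ are uncontrollable. So $\delta_S(B,o)=\delta_{S_\emptyset}(B,o)$ for all $B$ and $S$. For any other word, $\delta_{S_\emptyset}(B,o)$ is empty. Hence $\mathrm{Out}(B,S_\emptyset)\subseteq\mathrm{Out}(B,S)$ always holds. Every set obtained from $C$ by announcing $S_\emptyset$ therefore also arises under $\sigma$, and is not leaking. ∎

### 6.2 Simplifying the schedules

Let $\mathit{ctr}(o)$ be the projection of $o$ on $\Sigma_c$. For $S=\Sigma_1\cdots\Sigma_K$, let $\mathcal L(S)=\Sigma_1^*\cdots\Sigma_K^*$. This language is closed under deleting a letter and under doubling a letter. For $w=\kappa_1\cdots\kappa_k$, let $[w]$ be the thin schedule $\{\kappa_1\}\cdots\{\kappa_k\}$, with $[\varepsilon]=S_\emptyset$.

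Let $\delta^\circ(B,o)$ be the set of regions reached from $B$ by tick-free paths with observation $o$ whose demand consists of singletons. It is computed by a finite automaton $\mathcal N^\circ$ with states $\mathsf R\times(\Sigma_c\cup\{\bot\})$, started in $B\times\{\bot\}$. The second coordinate stores the last controllable action. A controllable edge with guard $y=0$ is permitted only if this coordinate is $\bot$ or the action of the edge. The number $\Lambda$ of states of $\mathcal N^\circ$ is exponential in $|\mathcal A|$.

**Lemma 11.** *Assume that $S$ is thin, or that $\mathcal A$ is spaced and all regions of $B$ have $s=1$.*

1. *Every $C\in\mathrm{Out}(B,S)$ equals $\delta^\circ(B,o)$ for some $o$ such that $C\in\mathrm{Out}(B,[\mathit{ctr}(o)])\subseteq\mathrm{Out}(B,S)$.*
2. *If $\mathrm{Out}(B,S)$ contains a live set, there is a word $w$ with $|w|<\Lambda$ such that $\mathrm{Out}(B,[w])$ contains a live set and is included in $\mathrm{Out}(B,S)$.*

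*Proof.* Under either assumption, a tick-free path from $B$ with demand $\sqsubseteq S$ has only singletons in its demand. This is clear if $S$ is thin. If $\mathcal A$ is spaced, it holds because every path within $\mathsf R$ extends to a run.

A demand made of singletons is $\sqsubseteq S$ iff the word of controllable actions of the path lies in $\mathcal L(S)$. By visibility, this word is $\mathit{ctr}(o)$, where $o$ is the observation of the path. Therefore
$$\delta_S(B,o)=\begin{cases}\delta^\circ(B,o)&\text{if }\mathit{ctr}(o)\in\mathcal L(S),\\ \emptyset&\text{otherwise.}\end{cases}\tag{3}$$

The same identity holds for each schedule $[w]$. If $w\in\mathcal L(S)$, then $\mathcal L([w])\subseteq\mathcal L(S)$, and so $\mathrm{Out}(B,[w])\subseteq\mathrm{Out}(B,S)$. For the first claim, write $C=\delta_S(B,o)$ and take $w=\mathit{ctr}(o)$.

For the second claim, (3) gives a path of $\mathcal N^\circ$ from $B\times\{\bot\}$ to a live region, whose word of controllable actions lies in $\mathcal L(S)$. Remove its cycles. The word $w$ of controllable actions of the resulting path has length below $\Lambda$ and still lies in $\mathcal L(S)$. This path gives a live outcome of $[w]$. ∎

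### 6.3 Proof of Theorem 9

Hardness holds without any controllable action (Appendix A), and hence in all four cases.

For membership, put $N=1$ in cases (a) to (c), and call a schedule *short* if its length is at most $\max(\Lambda,N)$. We first put witnesses in a normal form.

Schedules for integer times are short, as are all legal schedules in case (d). In case (b), a schedule that is not thin has a phase equal to $\Sigma_c$, and can be replaced by that phase alone. Lemma 11 applies to every remaining schedule. Its replacements are legal and only remove outcomes, while keeping $C_j$ or a live set. They thus preserve (W1) and (W2). We may therefore assume that:

- $S_m$ is short;
- for $j<m$, either $S_j$ is short, or $S_j=[\mathit{ctr}(o)]$ and $C_j=\delta^\circ(B_j,o)$ for some $o$. The latter option is used only for odd $j$, in cases (a) to (c).

A nondeterministic algorithm guesses such a witness step by step. Between steps, it stores only the current set $B$ and the parity of $j$. There are three kinds of steps.

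**Intermediate step with a short schedule.** Guess a short legal schedule $S$. Check that $\mathcal N_S$ reaches no live region from $B\times\{0\}$. Guess a word $o$ letter by letter, keeping only the current set of states of $\mathcal N_S$, to obtain $C=\delta_S(B,o)$. Check that $C\ne\emptyset$, and replace $B$ by $\mathrm{next}(C)$.

**Intermediate step with a thin schedule.** Here the schedule may be too long to store. Guess $o$ letter by letter, and maintain two sets of states of $\mathcal N^\circ$:

- the set $U$ of states reached from $B\times\{\bot\}$ with the observation $o$ guessed so far;
- the set $V$ of states reached from $B\times\{\bot\}$ by paths whose word of controllable actions lies in $\mathcal L([\mathit{ctr}(o)])$.

The set $U$ is updated by the subset construction. Initially, $V$ is the closure of $B\times\{\bot\}$ under uncontrollable edges. When the guessed letter is a controllable action $\kappa$, close $V$ under the edges that are uncontrollable or controlled by $\kappa$. This is correct because $\mathcal L([w\kappa])=\mathcal L([w])\kappa^*$. Other letters leave $V$ unchanged.

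At the end, the projection $C$ of $U$ on $\mathsf R$ is $\delta^\circ(B,o)$. By (3), the projection of $V$ is the union of all outcomes of $[\mathit{ctr}(o)]$ from $B$. Check that this union is not live and that $C\ne\emptyset$. Then replace $B$ by $\mathrm{next}(C)$.

**Last step.** Guess a short legal schedule $S$. Check that $\mathcal N_S$ reaches a live region from $B\times\{0\}$, and that all outcomes of $S$ from $B$ are quiet.

The failure of the latter condition can be verified in nondeterministic exponential space. One guesses an outcome, and then successive outcomes of $S_\emptyset$ up to a leaking set, always letter by letter. By Savitch's theorem [13], nondeterministic and deterministic exponential space coincide, so the condition itself is decidable in exponential space.

Every object stored has exponential size, and the algorithm has an accepting computation iff a witness exists. Lemma 10 and a second use of Savitch's theorem conclude the proof. ∎

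**Remark 12.** One could change the semantics of [3] and let the controller move to the next phase between two edges fired at the same instant. Each controllable edge would then contribute its own singleton to the demand. Identity (3) would hold for all schedules, with $\delta^\circ$ ranging over all tick-free paths. The same proof, without the conditions on $y$, then gives EXPSPACE-completeness for the whole non-blocking OSS problem under this modified semantics.

## 7 Conclusion

We have classified buffered control for opacity by the numbers of visible and hidden controllable actions. Tables 1 and 2 collect the results, all of which hold for weak and full opacity.

**Table 1.** Summary: complexity by type.

| Type $(v,h)$ | ∃SO | ∃NBSO |
|---|---|---|
| $h=0$, $v\le2$ | EXPSPACE-complete [3] | EXPSPACE-complete (Theorem 9) |
| $h=0$, $v\ge3$ | EXPSPACE-complete [3] | undecidable (Theorem 4) |
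| $h=1$, $v=0$ | 2EXPTIME-complete (Theorem 7) | 2EXPTIME-complete (Theorem 7) |
| $h=1$, $v\ge1$ | 2EXPTIME-complete (Theorem 7) | undecidable (Theorem 4) |
| $h\ge2$ | undecidable (Theorem 4) | undecidable (Theorem 4) |

**Table 2.** Summary: ∃NBSO with any number of visible actions and no hidden action.

| Restriction | Complexity |
|---|---|
| None | undecidable (Theorem 4) |
| Spaced TA | EXPSPACE-complete (Theorem 9) |
| One action per phase | EXPSPACE-complete (Theorem 9) |
| At most $N$ phases per time unit | EXPSPACE-complete (Theorem 9) |

Our undecidability proof relies on its clock to detect simultaneous actions, so it does not settle the case of automata without clocks. Another question concerns stronger non-blocking conditions, for instance that every allowed partial run can be completed. Lemma 10 does not apply to them, as it relies on a single run being enough.

## A Lower bounds

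The second statement below is known [3, 4]. We include it because it is a special case of the construction.

**Proposition 13.** *Weak and full ∃SO and ∃NBSO are 2EXPTIME-hard for type $(0,1)$. They are EXPSPACE-hard for type $(0,0)$.*

*Proof.* By Lemma 3, we only consider weak opacity. Every language in 2EXPTIME is accepted by an alternating Turing machine working in exponential space [7]. Fix such a machine and an input. We may assume that all computations halt and stay within $\lambda$ cells, where $\lambda$ has polynomially many bits. We may also assume that each non-halting configuration has two successors, numbered $0$ and $1$ and possibly equal.

Write configurations as words of length $\lambda$, with the state attached to the scanned cell. Let $\mathit{Rej}$ be the set of words
$$c_0\,\theta_0\,c_1\cdots\theta_{k-1}\,c_k$$
such that $c_0,\dots,c_k$ is a computation path from the initial configuration to a rejecting one. Each *separator* $\theta_i\in\{\exists_0,\exists_1,\forall_0,\forall_1\}$ tells whether $c_i$ is existential or universal, and which successor is taken.

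A branch of a TA *reads* a word $w$ if it produces the $t$-th letter of $w$ at time $t$, and then reaches the final location with observation $\sharp$ at time $|w|+1$. All these edges are uncontrollable. One clock enforces this pace.

**Reading the complement of $\mathit{Rej}$.** Cut a word into factors at its separators. It lies outside $\mathit{Rej}$ iff it has one of the following errors.

1. Some factor has length different from $\lambda$.
2. The first factor is not the input, with the initial state and followed by blanks; or the last factor has no rejecting state; or the factor before some separator has no non-halting state of the kind indicated by that separator.
3. For some position $t$ inside a factor, position $t+\lambda+1$ exists and does not hold the letter prescribed by the transition rules. That letter is a function of the letters at positions $t-1,t,t+1$ and of the first separator after $t$.

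A finite automaton of polynomial size detects errors of the second kind. For the others, guess a position (or the start of the word), reset a second clock there, and later compare this clock with $\lambda+1$. So a branch of polynomial size reads exactly the words outside $\mathit{Rej}$.

**The TA.** There is one controllable action $\kappa$, which labels silent edges only. The TA chooses silently at time $0$ among three branches.

- A private branch reads any word, but must fire $\kappa$ at the instant of each letter $\exists_1$.
- A public branch reads the words outside $\mathit{Rej}$.
- Another public branch reads any word, but must fire $\kappa$ at the instant of at least one letter $\exists_0$.

Every strategy is non-blocking, since the private branch can read the empty word.

Given a strategy $\sigma$ and a word $w'$, put $f_\sigma(w')=1$ if $\sigma$ enables $\kappa$ at time $|w'|+1$ after observing $w'$, and $f_\sigma(w')=0$ otherwise. Every function from words to bits has this form. Say that $w$ *agrees* with $f_\sigma$ if each prefix of $w$ of the form $w'\exists_i$ satisfies $i=f_\sigma(w')$.

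By construction, the trace corresponding to $w$ is private and not public under $\sigma$ iff $w\in\mathit{Rej}$ and $w$ agrees with $f_\sigma$. Hence some strategy ensures weak opacity iff the existential choices can be resolved so that no computation path rejects. As all computations halt, this means that the machine accepts its input.

Finally, a deterministic exponential-space machine is the special case with only universal states. The letters $\exists_0,\exists_1$, the action $\kappa$ and the third branch can then be dropped. This gives EXPSPACE-hardness for type $(0,0)$. ∎
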